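# The canonical filtration of $p$-divisible $\mathcal O$-modules over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal O$ be a finite unramified extension of $\mathbb Z_p$. Hernandez constructed a canonical filtration on truncated $p$-divisible $\mathcal O$-modules over a valuation ring, for large $p$ and small $\mu$-ordinary Hasse invariant. We construct it for every prime, over every henselian base, up to a bound of Katz–Lubin type. The filtration need not be flat over the base, and we determine the minimal blow-up over which it is. The kernel of Frobenius, on the other hand, lifts without any blow-up as soon as the Hasse invariant is less than $1/2$, and satisfies the congruence suggested by Hernandez.

## 1. Introduction

### 1.1. History and statement

The canonical subgroup of Lubin and Katz [Kat] lifts the kernel of Frobenius of an elliptic curve whose Hasse invariant has valuation less than $p/(p+1)$. Katz's theorem holds over rings, and its bound is sharp. In level $n$ the bound becomes $1/(p^{n-1}+p^{n-2})$ [Buz].

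In higher dimension, the theory over valuation rings is due to many authors, among them Fargues [Far2] and Hattori [Hat1]. Over general rings, canonical subgroups were constructed on smaller neighbourhoods by Scholze [Sch], Andreatta–Iovita–Pilloni [AIP] and Nath [Nat]. Nath's radii are at most $1/(2p^{n-1})$ over flat $\mathbb Z_p^{\rm cycl}$-algebras, and reach $p/(p+1)$ in level one over perfectoid rings.

In the presence of endomorphisms the ordinary locus may be empty. Let $q=p^f$ and $\mathcal O=W(\mathbb F_q)$, and index the powers of the Frobenius of $\mathcal O$ by $\mathcal I=\mathbb Z/f$. By a $\mathrm{BT}_n$ we mean a truncated Barsotti–Tate group $G$ of level $n$ with an action of $\mathcal O$, of $\mathcal O$-height $h$ and signature $d_i=\operatorname{rk}\omega_{G,i}$. Subgroups are always closed, finite locally free and $\mathcal O$-stable.

Let $\mathrm{Hdg}_\tau(G)$ be the ideal generated by $p$ and by local lifts of the partial Hasse invariant of [Her1]. Define ${}^\mu\mathrm{Hdg}(G)$ in the same way from the product of these invariants. Over a valuation ring with $v(p)=1$, the valuations of these ideals are $\mathrm{Ha}_\tau(G)$ and ${}^\mu\mathrm{Ha}(G)$. Put $\mathrm{Deg}_\tau=\sum_{r=0}^{f-1}p^r\deg_{\tau-r}$ and $\rho(l)=\#\{i:d_i\ge l\}$.

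**Theorem 1.1** (Hernandez [Her2]). *Let $p>4h$ and $k=(f-1)\max_i(h-d_i)$. Let $G$ be a $\mathrm{BT}_{n+k}$ over $\mathcal O_{\mathbb C_p}$ with ${}^\mu\mathrm{Ha}(G)<1/(2q^{n-1})$. Then $G[p^n]$ has nested subgroups $C_{\tau,n}$, generically free of rank $d_\tau$ over $\mathcal O/p^n$. Each is a Harder–Narasimhan step for $\mathrm{Deg}_\tau$, and*
$$\mathrm{Deg}_\tau C_{\tau,n}\ \ge\ n\sum_{r=0}^{f-1}p^r\min(d_\tau,d_{\tau-r})-\frac{q^n-1}{q-1}\mathrm{Ha}_\tau(G),\tag{1.1}$$
*with equality for $n=1$. If $n=\ell f$, the subgroup*
$$\sum_\tau C_{\tau,n}[p^{\ell\rho(d_\tau)}]\tag{1.2}$$
*reduces to $\ker F^n$ over the residue field.*

In families, Hernandez obtains the filtration after an unspecified admissible blow-up of a reduced formal scheme of finite type. Bijakowski [Bij2] computes its partial degrees in level one. Nath [Nat] lifts the $q$-Frobenius over flat bases, even for general reductive groups. For $f>1$ his radius is not explicit, and his congruence does not have the exponent suggested in [Her2, Remarque 9.3].

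Fix $\tau$, and let $0=j_0<j_1<\cdots$ be the integers $j\ge0$ with $d_{\tau+j}=d_\tau$. Call $\tau$ *simple* if $j_1=f$. Put
$$N_n=\begin{cases}q^{n-1}+q^{n-2}&\text{if $\tau$ is simple,}\\ p^{j_{n-1}}&\text{otherwise.}\end{cases}$$
For a henselian pair $(R,\mathfrak a)$ over $\mathcal O$, our hypothesis is
$$p\in\mathfrak a\cdot\mathrm{Hdg}_\tau(G)^{N_n}.\tag{$H_{\tau,n}$}$$
If $n=1$ and $\tau$ is simple, this means that $p\in\mathfrak a\,\mathrm{Hdg}_\tau$ and $p^q\in\mathfrak a\,\mathrm{Hdg}_\tau^{q+1}$. Over a valuation ring of rank one, $(H_{\tau,n})$ reads $\mathrm{Ha}_\tau(G)<1/N_n$.

In §3.1 we attach explicit ideals $J_i(G)$, $i\in\mathcal I$, to $d_\tau$ and to $G[p]$ modulo $p$. We call a subgroup of $G[p]$ *canonical* if its partial degrees are close to maximal, in the sense of Definition 4.1.

**Theorem 1.2.** *Let $p$ be any prime and $(R,\mathfrak a)$ any henselian pair over $\mathcal O$. Let $G$ be a $\mathrm{BT}_n$ over $S=\operatorname{Spec}R$ satisfying $(H_{\tau,n})$. Start from $S^{(0)}=S$ and $G_0=G$. For $0\le r<n$, the group $G_r$ has a unique canonical subgroup of height $d_\tau$ over the blow-up $S^{(r+1)}$ of $S^{(r)}$ along $\prod_iJ_i(G_r)$; let $G_{r+1}$ be the quotient $\mathrm{BT}_{n-r-1}$. The resulting subgroups $C_{\tau,1}\subset\dots\subset C_{\tau,n}$ of $G$ over $\widetilde S=S^{(n)}$ have the following properties.*

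1. *The map $\widetilde S\to S$ is an isomorphism over the open set $U_\tau\supset S[1/p]$ where $\mathrm{Hdg}_\tau(G)$ is the unit ideal. Over $U_\tau$, the group $C_{\tau,n}$ is flat over $\mathbb Z/p^n$, and $C_{\tau,n}[p^r]=C_{\tau,r}$. Over $S[1/p]$ it is étale locally $(\mathcal O/p^n)^{d_\tau}$.*
2. *Let $S'$ be an $S$-scheme in which the preimage of $U_\tau$ is schematically dense. The chain extends from this preimage to subgroups over $S'$ if and only if $S'\to S$ factors through $\widetilde S$.*
3. *The chain is compatible with Cartier duality. If $(H_{\tau',n})$ also holds and $d_\tau\le d_{\tau'}$, then $C_{\tau,n}\subset C_{\tau',n}$ over $U_\tau\cap U_{\tau'}$.*
4. *If $R=\mathcal O_K$ for a complete valued extension $K$ of $\mathcal O[1/p]$, then $\widetilde S=S$ and (1.1) holds, with equality for $n=1$. If $\mathrm{Ha}_\tau(G)<1/(2q^{n-1})$, then $C_{\tau,n}$ is a Harder–Narasimhan step both for $\mathrm{Deg}_\tau$ and for the usual degree.*

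The ring $R$ need not be noetherian, reduced or flat over $\mathbb Z_p$. By (4), the subgroups agree with those of Hernandez under his hypotheses.

Suppose $0<d_\tau<h$. Proposition 6.2 shows that the bound $1/N_n$ is optimal for the existence of a chain of canonical subgroups. It also shows that the blow-up is needed, however small the neighbourhood, exactly when some $d_i$ lies outside $\{0,d_\tau,h\}$. In particular, for $f=1$ we obtain the Katz–Lubin bound over all $p$-torsion-free henselian bases, with no blow-up.

In level one we prove a finer criterion, which is necessary and sufficient (Theorem 4.2). It also reaches groups whose Hasse invariant is zero modulo $p$, and this is what allows the following result.

**Theorem 1.3.** *Let $n=\ell f$, and let $G$ be a $\mathrm{BT}_n$ over a henselian pair $(R,\mathfrak a)$. Assume that $\mathcal H={}^\mu\mathrm{Hdg}(G)$ is invertible and that $p\in\mathfrak a\mathcal H^{2q^{\ell-1}}$. Then $G$ has a subgroup $\mathcal K$ over $R$ itself, compatible with isomorphisms and with base change between such pairs, such that*
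$$\mathcal K\equiv\ker F^n\pmod{p\,\mathcal H^{-q^{\ell-1}}}.$$
*If $R=\mathcal O_K$, the congruence holds modulo $p^{\,1-q^{\ell-1}\max_\tau\mathrm{Ha}_\tau(G)}$. If $p\in\mathfrak a\mathcal H^{2q^{n-1}}$, then $\mathcal K$ is given by (1.2) over $R[1/p]$.*

Thus $\ker F^f$ lifts for ${}^\mu\mathrm{Ha}<1/2$, where Theorem 1.1 requires ${}^\mu\mathrm{Ha}<1/(2q^{f-1})$. We do not claim that $1/2$ is optimal here.

### 1.2. Construction of the filtration

We invert the forgetful map $(G,C)\mapsto G$ near a suitable part of the special fibre. This is the point of view of Goren and Kassaei [GK] for Hilbert modular varieties. Here that part is a smooth scheme of flags. The flags are Bijakowski's adequate filtrations [Bij2], taken for a single height; a related successive blow-up in characteristic $p$ appears in [GdS].

After adjoining certain fractions on both sides, the forgetful map becomes a closed immersion along the scheme of flags. It is an isomorphism where the Hasse invariant is invertible. A calculation with monomials shows that this locus is schematically dense in a cofinal system of infinitesimal neighbourhoods, so the map is étale. No period ring enters the construction, and hence there is no condition on $p$.

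### 1.3. Application to Shimura varieties

Let $\mathfrak X$ be a flat $p$-adic formal $\mathcal O_K$-scheme carrying a $\mathrm{BT}_n$, for instance a formal model of a neighbourhood of the $\mu$-ordinary locus in an unramified PEL Shimura variety. If $p^\varepsilon\in\mathrm{Hdg}_\tau$ with $\varepsilon<1/N_n$, then Theorem 1.2 applies to each affine open, with $\mathfrak a=\mathfrak m_KR$. By uniqueness the results glue to an explicit formal model carrying the filtration. If $p^\varepsilon\in{}^\mu\mathrm{Hdg}$ with $\varepsilon<1/2$ and $n\ge f$, then $\ker F^f$ lifts over $\mathfrak X$ itself.

### 1.4. Description of the article

Section 2 fixes notation, and Section 3 introduces the Hasse ideals and the flags. Section 4 treats the $p$-torsion. Section 5 contains the degree estimates, and Section 6 proves Theorem 1.2 and its optimality. Section 7 proves Theorem 1.3.

## 2. Notation and setting

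All schemes are over $\mathcal O$, and $\bar S=S\otimes\mathbb F_p$. Let $D=\bigoplus_iD_i$ be the value on $\bar S$ of the contravariant Dieudonné crystal $\mathbb D(G[p])$. Each $D_i$ is locally free of rank $h$. It has a subbundle $\omega_i=\omega_{G,i}$ with quotient $T_i=\omega_{G^D,i}^\vee$. Frobenius and Verschiebung give exact sequences
$$0\to T_i^{(p)}\xrightarrow{F}D_{i+1}\xrightarrow{V}\omega_i^{(p)}\to0.\tag{2.1}$$
On groups killed by $p$, the functor $\mathbb D$ is exact and has locally free values [BBM, §§4.2–4.3].

A subgroup $C\subset G[p]$ has *height $d$* if it has order $q^d$ and each $L_i(C)=\mathbb D(G[p]/C)_i\subset D_i$ has rank $h-d$. If $G$ is a $\mathrm{BT}_n$ with $n\ge2$, the *quotient* $G'=p^{-(n-1)}C/C$ is a $\mathrm{BT}_{n-1}$ of the same signature. The identity and multiplication by $p$ induce maps $G[p]\to G'[p]\to G[p]$. These give
$$\alpha:D'\to D,\qquad\beta:D\to D',\qquad\operatorname{im}\alpha=\ker\beta=L(C),\qquad\operatorname{im}\beta=\ker\alpha .$$

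We use three standard tools.

**Deformations.** Let $B$ be a ring in which $p$ is nilpotent, and $I$ an ideal of square zero. We give $I$ the trivial divided powers, which are nilpotent for every $p$. Lifts of a $p$-divisible $\mathcal O$-module from $B/I$ to $B$ correspond to lifts of the $\omega_i$ to direct summands in the value of its crystal on $B$. A morphism lifts, necessarily uniquely, if and only if it respects these summands [Mes, V.1.6].

**Charts.** The stack $\mathcal B_n$ of $\mathrm{BT}_n$'s is smooth and of finite type over $\mathcal O$, and the truncation maps are smooth and surjective. Without the action this is [Ill, Théorème 4.4]; with the action, see [Wed] for $p>2$. For every $p$ it follows from the case without action. Indeed, an action of $\mathcal O$ is an action of $\mathbb F_q^\times$ subject to an open and closed condition. This group has order prime to $p$, so the obstructions to lifting equivariantly vanish. Surjectivity is checked on Dieudonné modules.

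A *chart* is a smooth morphism from an affine scheme to some $\mathcal B_n$. A $\mathrm{BT}_n$ over a strictly henselian local ring comes from a chart of any level $\ge n$. Over a complete noetherian local ring with algebraically closed residue field, it extends to a $p$-divisible $\mathcal O$-module.

**Bases.** A *base* is a scheme $S$ proper over a henselian pair $(R,\mathfrak a)$ with $p\in\mathfrak a$. Let $S_0$ be the zero locus of $\mathfrak a$. Every point of $S$ specializes to a point of $S_0$, so Nakayama's lemma holds for $\mathfrak a$. For every étale sheaf of sets $\mathcal F$ on $S$ we have $\Gamma(S,\mathcal F)=\Gamma(S_0,\mathcal F|_{S_0})$ [Sta, Tag 0A0C]. When we work over a local ring, $S_0$ is the closed point.

## 3. Hasse ideals and flags

Fix a value $d$ of the signature, and put $c=h-d$. An index $i$ is *critical* if $d_i=d$. Let $e(i)\ge1$ be the least integer such that $i-e(i)$ is critical.

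### 3.1. The ideals $J_i$

Put
$$\Gamma_i=\textstyle\bigwedge^cT_i\quad\text{if }d_i\le d,\qquad\Gamma_i=\det T_i\otimes\bigwedge^{d_i-d}\omega_i\quad\text{if }d_i>d.$$
This is a line bundle when $i$ is critical. The Hodge filtration gives a surjection $\mathrm{pr}_i:\bigwedge^cD_i\to\Gamma_i$, and (2.1) gives an injection $\iota_i:\Gamma_i^{(p)}\to\bigwedge^cD_{i+1}$. Composing Frobenius twists of the maps $\mathrm{pr}_{j+1}\iota_j$, we obtain
$$s_i:\Gamma_{i-e(i)}^{(p^{e(i)})}\longrightarrow\Gamma_i .$$
These maps are functorial for morphisms between groups of the same signature. Let $J_i(G)$ be the ideal generated by $p$ and the coordinates of $s_i$.

Over a perfect field, $\iota_i\mathrm{pr}_i^{(p)}$ is the reduction of $p^{-\max(0,d_i-d)}\bigwedge^cF$. Going once around $\mathcal I$ from a critical index $\tau$ therefore gives the partial Hasse invariant of [Her1], up to sign; compare [Bij2, §1.2]. This remains true over any scheme, because the special fibres of charts are reduced. Hence
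$$\mathrm{Hdg}_\tau=(p)+\prod_{\substack{\tau-f<k\le\tau\\ k\text{ critical}}}J_k^{\,p^{\tau-k}},\qquad\mathrm{Hdg}_\tau\subset J_i\ \text{ for all }i.\tag{3.1}$$

### 3.2. Flags

For a subbundle $L\subset D_i$ of rank $c$, let $\mathfrak d(L)$ be the ideal generated by $p$ and the maximal minors of $L\to T_i$. The following table defines a *step* $P$ at $i$, its *successor* $P^+\subset D_{i+1}$, the *incidence* of $L$ and $P$, and a determinant $\epsilon(L,P)$ for incident pairs.

| | $d_i\le d$ | $d_i>d$ |
|---|---|---|
| step | subbundle $P\supset\omega_i$ of rank $c+d_i$ | subbundle $P\subset\omega_i$ of rank $d_i-d$ |
| $P^+$ | $F(P^{(p)})$ | $V^{-1}(P^{(p)})$ |
| incidence | $L\subset P$ | $P\subset L$ |
| $\epsilon(L,P)$ | $\det(L\to P/\omega_i)$ | $\det(L/P\to T_i)$ |

The successor has rank $c$, and $\mathfrak d(L)=(p,\epsilon(L,P))$. At a critical index the only step is $D_i$. If two steps are congruent modulo an ideal, their successors are congruent modulo the $p$-th powers of its elements.

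**Definition 3.1.** A *flag* of $G$ is a family of steps $(P_i)$ over $\bar S$ such that $P_{i-1}^+$ is incident to $P_i$ for all $i$. We put $\epsilon_i=\epsilon(P_{i-1}^+,P_i)$ and $\mathfrak d_i(P)=(p,\epsilon_i)$.

The $\epsilon_i$ are the refined partial Hasse invariants of [Bij2].

**Lemma 3.2.** *Let $A$ be a local ring, $\mathfrak d$ an invertible ideal, and $\mathfrak r$ a proper ideal with $p\in\mathfrak{dr}$. Let $L\subset D_i$ be a subbundle of rank $c$ with $\mathfrak d(L)+\mathfrak{dr}=\mathfrak d$.*

1. *Given lifts of $D_i$, $\omega_i$ and $L$ to $A$, there is a unique step $P$ over $A$ incident to $L$. Moreover $\epsilon(L,P)$ generates $\mathfrak d$.*
2. *Any step incident to $L$ modulo $\mathfrak{dr}$ is congruent to $P$ modulo $\mathfrak r$.*

*Proof.* By Nakayama's lemma, the maximal minors of the lifted map $L\to T_i$ generate $\mathfrak d$. So one of them is a non-zero-divisor and divides the others. By Cramer's rule, the image of this map lies in a direct summand of rank $c$ if $d_i\le d$. If $d_i>d$, its kernel is a direct summand of rank $d_i-d$. This gives $P$.

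Let $P'$ be another incident step. In the first case $\mathfrak dP\subset L+\omega_i\subset P'$, and in the second case $\mathfrak dP'\subset P$. Dividing by $\mathfrak d$ proves uniqueness. The same inclusions modulo $\mathfrak{dr}$ prove (2). ∎

For a family of ideals $(\mathfrak d_i)$ we write
$$\Delta_i=\prod_{r=0}^{e(i)-1}\mathfrak d_{i-r}^{\,p^r},\qquad\Theta_i=\prod_{r=0}^{f-1}\mathfrak d_{i-r}^{\,p^r}.$$

**Lemma 3.3.** *Let $(A,\mathfrak m)$ be local. Suppose that each $J_i$ is invertible and that $p\in\mathfrak mJ_i$. Then $G$ has a flag $P$ whose ideals $\mathfrak d_i(P)$ are invertible, and $J_i=\Delta_i$. The image of $s_i$ is $\Delta_i[P_i]$, where $[P_i]\subset\Gamma_i$ is the Plücker line of $P_i$.*

*Proof.* We have $\iota_i[P]^{(p)}=\det P^+$. The coordinates of $\mathrm{pr}_i(\det L)$ generate $\mathfrak d(L)$ modulo $p$, and $\mathrm{pr}_i(\det L)=\epsilon(L,P)[P]$ for an incident pair.

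Start at a critical index and suppose that the steps have been constructed up to $P_{i-1}$. Put $\mathfrak d_i=\mathfrak d(P_{i-1}^+)$. The formulas above give $J_i=(p)+\Delta_i$, so $J_i=\Delta_i$ by Nakayama's lemma. Thus $\mathfrak d_i$ is invertible and $p\in\mathfrak m\mathfrak d_i$. Lemma 3.2 now provides $P_i$. ∎

**Proposition 3.4.** *Let $X$ be a chart and $X^\sharp\to\bar X$ the projective scheme of flags. Then $X^\sharp$ is smooth over $\mathbb F_q$. At each point, the $\epsilon_i$ that vanish there form a regular sequence.*

*Proof.* Work over $\kappa=\overline{\mathbb F}_q$, near a closed point $x\in X^\sharp$. Let $\mathcal P\to\bar X$ be the product of the Grassmannians of steps. It carries the subbundles $L_i=P_{i-1}^+$.

On the first infinitesimal neighbourhood of $x$ in $\mathcal P$, the crystal trivializes $D$, and $F$ and $V$ are constant. Frobenius factors through $x$ there, so the $L_i$ are constant too. Extend this trivialization to an open neighbourhood of $x$, keeping the $L_i$ constant. The pairs $(\omega_i,P_i)$ then define a morphism $\psi$ to a product of flag varieties of the spaces $D_{i,x}$.

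Since $X$ is a chart, every first-order deformation of the $\omega_i$ occurs on $\bar X$. Hence $\psi$ is smooth at $x$. Locally $X^\sharp=\psi^{-1}(\prod Z_i)$, where $Z_i$ consists of the pairs $(\omega,P)$ with $P$ incident to $L_{i,x}$. Choosing first $P$ and then $\omega$ shows that $Z_i$ is a Grassmann bundle over a Grassmannian. Finally, $\epsilon_i$ comes from a section on $Z_i$, which is non-zero where $\omega$ is transversal to $L_{i,x}$. Both assertions follow. ∎

In particular, the locus where all $\epsilon_i$ are invertible is schematically dense in $X^\sharp$. Flags always exist over a field, so we also recover the density of the $\mu$-ordinary locus in $\bar X$.

## 4. Canonical filtration of the $p$-torsion

### 4.1. The criterion

For a subgroup $C\subset G[p]$ of height $d$, put $\mathfrak d_i(C)=\mathfrak d(L_i(C))$. After extending $G$ locally to a $\mathrm{BT}_2$, we have
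$$\mathfrak d_i(C)=\begin{cases}(p,\det(\beta:\omega_i\to\omega_i'))=(p)+\operatorname{Fitt}\omega_{G[p]/C,i}&\text{if }d_i\le d,\\ (p,\det(\alpha:T_i'\to T_i))=(p)+\operatorname{Fitt}\omega_{C^D,i}&\text{if }d_i\ge d.\end{cases}\tag{4.1}$$
Indeed, $L_i(C)\to T_i$ has the same cokernel as $\omega_i\to D_i/L_i(C)$ and as $\alpha:T_i'\to T_i$. Moreover, $\beta$ embeds $D_i/L_i(C)$ as a subbundle of $D_i'$.

**Definition 4.1.** A family of invertible ideals $(\mathfrak d_i)$ is *small* if the fractional ideals
$$\mathfrak y_{i,e}=p^{p^e}\bigl(\mathfrak d_i\,\mathfrak d_{i-1}^{\,p}\cdots\mathfrak d_{i-e}^{\,p^e}\bigr)^{-1},\qquad i\in\mathcal I,\quad0\le e\le e(i),$$
are integral and vanish at every point of $S_0$. We then put $\mathfrak r_i=\sum_e\mathfrak y_{i,e}$ and $\mathfrak b=\sum_i\mathfrak r_i$. A flag $P$ is *small* if $(\mathfrak d_i(P))$ is small. A subgroup $C$ is *canonical* if $(\mathfrak d_i(C))$ is small.

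Over $\mathcal O_K$, write $a_i=v(\mathfrak d_i)$. When all indices are critical, smallness amounts to the inequalities $pa_{i-1}+a_i<p$ of [GK]. For any signature, if $a=\max_ia_i<1/2$, then
$$v(\mathfrak y_{i,e})\ge p^e-a(1+p+\dots+p^e)\ge1-a,\tag{4.2}$$
so the family is small.

For a $\mathrm{BT}_2$ in characteristic $p$, we say that $C$ *corresponds* to a flag $P$ if $L_i(C)=P_{i-1}^+$ for all $i$, and
$$\omega_i'=\beta(P_i)\ \text{ if }d_i\le d,\qquad\omega_i'=\alpha^{-1}(P_i)\ \text{ if }d_i>d.\tag{4.3}$$
In that case $C$ determines $P$, since $P_i=\beta^{-1}(\omega_i')$, respectively $P_i=\alpha(\omega_i')$.

**Theorem 4.2.** *Let $G$ be a $\mathrm{BT}_1$ over a base $S$. Then $G$ has a canonical subgroup $C$ of height $d$ if and only if it has a small flag near every point of $S_0$. The subgroup is unique. For every such flag $P$ we have $\mathfrak d_i(C)=\mathfrak d_i(P)$. Moreover $C$ corresponds to $P$ modulo $\mathfrak b$, for any local extension of $G$ to a $\mathrm{BT}_2$.*

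### 4.2. Subgroups and flags

**Lemma 4.3.** *Let $(\mathfrak d_i)$ be a small family over a local ring. Suppose given incident pairs $(L_i,Q_i)$ modulo $p$ such that $\mathfrak d(L_i)=\mathfrak d_i$ and $Q_{i-1}^+\equiv L_i\pmod{\mathfrak d_i\mathfrak r_i}$. Then $G$ has a flag. Every flag $P$ satisfies $\mathfrak d_i(P)=\mathfrak d_i$ and $P_i\equiv Q_i\pmod{\mathfrak r_i}$.*

*Proof.* We argue by induction from a critical index. If $i-1$ is critical, then $P_{i-1}=Q_{i-1}$. Otherwise $P_{i-1}\equiv Q_{i-1}$ modulo $\mathfrak r_{i-1}$, and we use the identity
$$\mathfrak y_{i-1,e}^{\,p}=\mathfrak d_i\,\mathfrak y_{i,e+1}.$$
In both cases $P_{i-1}^+\equiv L_i\pmod{\mathfrak d_i\mathfrak r_i}$. Lemma 3.2 gives $\mathfrak d(P_{i-1}^+)=\mathfrak d_i$, the existence of $P_i$, and the congruence. ∎

**Lemma 4.4.** *Let $C$ be a canonical subgroup of a $\mathrm{BT}_2$ over a local ring. Then $G$ has a flag. Every flag $P$ satisfies $\mathfrak d_i(P)=\mathfrak d_i(C)$ and corresponds to $C$ modulo $\mathfrak b$.*

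*Proof.* Put $L_i=L_i(C)$ and $\mathfrak d_i=\mathfrak d_i(C)$. By Lemma 3.2, $L_i$ is incident to a step $Q_i$.

If $d_i\le d$, then $\mathfrak d_iQ_i\subset L_i+\omega_i$, so $\mathfrak d_i\beta(Q_i)\subset\omega_i'$. If $d_i>d$, then $\alpha(\omega_i')\subset L_i\cap\omega_i$, so $\mathfrak d_i\alpha(\omega_i')\subset Q_i$. Dividing by $\mathfrak d_i$ and comparing ranks, we find that $Q_i$ satisfies (4.3) modulo $p\mathfrak d_i^{-1}=\mathfrak y_{i,0}$.

The Frobenius twist of (4.3) therefore holds modulo $(p)+\mathfrak y_{i,0}^p\subset\mathfrak d_{i+1}\mathfrak r_{i+1}$. Modulo this ideal we get, in the two cases,
$$\beta(Q_i^+)=F(\omega_i'^{(p)})=0,\qquad V(L_{i+1})=\alpha^{(p)}(\omega_i'^{(p)})=Q_i^{(p)}.$$
In both cases $Q_i^+\equiv L_{i+1}$, since these subbundles have the same rank. Now apply Lemma 4.3. ∎

Let $Y\to S$ be the scheme of subgroups of height $d$ of a $\mathrm{BT}_2$. Its reduction $\bar Y$ is projective over $\bar S$. Corresponding pairs $(C,P)$ form a closed subscheme $Y^\sharp$ of the product of $\bar Y$ with the scheme of flags.

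**Lemma 4.5.**

1. *The map from $Y^\sharp$ to the scheme of flags is a closed immersion. In particular, at most one subgroup corresponds to a given flag.*
2. *The open subscheme $Y^\circ\subset Y$ where all $\mathfrak d_i(C)$ are unit ideals is étale over $S$. Over an algebraically closed field of characteristic $p$, every flag with all $\epsilon_i\ne0$ corresponds to a point of $Y^\circ$.*

*Proof.* (1) The map is proper. It is injective on geometric points, because $L(C)$ determines $C$ over a perfect field. It remains to see that it is unramified. Consider a corresponding pair over the dual numbers, with $G$ and $P$ constant. Extend $G$ to a constant $p$-divisible module. The maps $\alpha$ and $\beta$ are constant in the crystalline trivializations, so $\omega'$ is constant by (4.3). Hence $G/C$ is the trivial deformation, and the isogeny $G\to G/C$ is constant. So $C$ is constant.

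(2) We may suppose that $S$ is a chart, and étaleness is clear in characteristic $0$. Consider a square-zero extension of Artin local rings with algebraically closed residue field of characteristic $p$. We may take $G$ to be $p$-divisible. Lifting $C$ amounts to lifting $G/C$ together with the two isogenies. This means lifting the $\omega_i'$ so that $\beta\omega_i\subset\omega_i'$ and $\alpha\omega_i'\subset\omega_i$.

By (4.1), the only possible choice is the direct summand $\beta\omega_i$ if $d_i\le d$, and the direct summand $\alpha^{-1}\omega_i$ if $d_i>d$. This choice satisfies both conditions because $\alpha\beta=p$.

Finally, for a flag over an algebraically closed field, $\bigoplus P_i^+$ is stable under $F$ and $V$. It therefore defines a subgroup $C$, which lies in $Y^\circ$ if no $\epsilon_i$ vanishes. Lemma 4.4 shows that $C$ corresponds to $P$. ∎

### 4.3. Proof of Theorem 4.2

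Necessity and the last two assertions follow from Lemma 4.4. It suffices to prove existence and uniqueness over the strict henselizations at the points of $S_0$. Indeed, the equalities $\mathfrak d_i(C)=\mathfrak d_i(P)$ spread to étale neighbourhoods. The germs obtained thus form a section over $S_0$ of the étale sheaf of subgroups, and this section extends uniquely to $S$.

So let $G$ have a small flag over a strictly henselian local ring $A$. It comes from a chart $X$ of level $2$. Let $x\in X^\sharp$ be the image of the closed point, and let $Y$ be the scheme of subgroups over $X$.

*Step 1: a universal scheme for small flags.* After shrinking $X$, lift $\omega_i\subset D_i$ to bundles on $X$. On a neighbourhood $W_i$ of the image of $x$ in the Grassmannian of steps over $X$, choose a lift of the subbundle $P^+$. Let $Z\subset\prod_XW_i$ be the closed subscheme defined by the incidence conditions for these lifts.

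Then $\bar Z$ is an open neighbourhood of $x$ in $X^\sharp$. Where all $\epsilon_i$ are invertible, the steps are determined one after another, so $Z\to X$ is an open immersion there.

Form the fractional ideals $\mathfrak y_{i,e}$ from the ideals $(\epsilon_i)$. Let $\widetilde X$ be the spectrum of the subalgebra of $\mathcal O_Z[1/\prod\epsilon_i]$ that they generate, and let $\widetilde X_0$ be the zero scheme of $\mathfrak b$. This is a closed subscheme of $\bar Z$ containing the locus $\prod\epsilon_i\ne0$. By Proposition 3.4,
$$\widetilde X_0=\bar Z.$$
The induction of Lemma 4.3, applied with Lemma 3.2(1) to the lifted bundles, proves the following.

$(*)$ *Suppose that a local $X$-scheme carries a small flag whose value at the closed point lies in $\bar Z$. Then it has a unique $X$-morphism to $\widetilde X$. This morphism pulls $(\epsilon_i)$ back to $\mathfrak d_i(P)$, and it is given by the flag modulo $\mathfrak b$.*

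*Step 2: a universal scheme for canonical subgroups.* Blow up the ideals $\mathfrak d_i(C)$ on $Y$, and then adjoin the $\mathfrak y_{i,e}$. Call the result $\widetilde Y$, and let $\widetilde Y_0$ be the zero scheme of $\mathfrak b$. Canonical subgroups over a local $X$-scheme are the same as $X$-morphisms to $\widetilde Y$ sending the closed point into $\widetilde Y_0$.

By (4.1), $\mathfrak d_i(C)$ is locally of the form $(p,\delta_i)$. The blow-up thus embeds locally in $(\mathbb P^1_Y)^f$ through the ratios $(p:\delta_i)$. On $\widetilde Y_0$ these ratios equal $(0:1)$, and all the adjoined elements vanish. Hence $\widetilde Y_0\to Y$ is a closed immersion. It factors through $Y^\sharp$ by Lemma 4.4. By Lemma 4.5(1), $\widetilde Y_0\to X^\sharp$ is a closed immersion.

Replace $\widetilde Y$ by a small enough open neighbourhood of the preimage of $\bar Z$ in $\widetilde Y_0$. Applying $(*)$ to its local rings gives a morphism
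$$\phi:\widetilde Y\to\widetilde X$$
such that $\phi^{-1}(\widetilde X_0)=\widetilde Y_0$, and $\widetilde Y_0\to\widetilde X_0$ is a closed immersion.

*Step 3: density in the infinitesimal neighbourhoods.* Let $B$ be the local ring of $\widetilde X$ at a point of $\widetilde X_0$. Choose generators $\delta_i$ of the $(\epsilon_i)$, taking $\delta_i=1$ for unit ideals, and put $\delta=\prod\delta_i$. The ring $B[1/\delta]$ contains $B$ and has no $p$-torsion.

The ideal $\mathfrak b$ has finitely many generators of the form $p^w\delta^{-\nu}$, where $w\ge1$, $\nu\in\mathbb N^{\mathcal I}$ and $\delta^\nu=\prod\delta_i^{\nu_i}$. Call $w$ the weight. Let $\mathfrak b_w$ be generated by the products of these generators of total weight at least $w$. These ideals are cofinal with the powers of $\mathfrak b$. They satisfy $\mathfrak b\mathfrak b_w\subset\mathfrak b_{w+1}$ and $\mathfrak b_w[1/\delta]=(p^w)$.

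We claim that $\mathfrak b_w/\mathfrak b_{w+1}$ has no $\delta$-torsion. Represent a torsion class by $z=\sum_\nu z_\nu\,p^w\delta^{-\nu}$, a combination of products of weight exactly $w$. Then $z\in p^{w+1}B[1/\delta]$, so
$$\sum_\nu\bar z_\nu\,\delta^{-\nu}=0\quad\text{in }(B/\mathfrak b)[1/\delta].$$
By Proposition 3.4, $B/\mathfrak b$ is flat over the polynomial ring on the non-unit $\delta_i$. This relation between monomials is therefore a combination of the binomial relations
$$\delta^{\nu-\min(\nu,\nu')}\cdot\delta^{-\nu}=\delta^{\nu'-\min(\nu,\nu')}\cdot\delta^{-\nu'}.$$
After multiplication by $p^w$, these relations already hold in $B$. Hence $z\in\mathfrak b\mathfrak b_w$, which proves the claim. It follows that $\delta$ is a non-zero-divisor in every $B/\mathfrak b_w$.

*Step 4: conclusion.* The base change of $\phi$ to $B/\mathfrak b_w$ is a closed immersion, because it is one modulo the nilpotent ideal $\mathfrak b$. After inverting $\delta$ it is étale and surjective by Lemma 4.5(2), so it is an isomorphism there. Its ideal is thus $\delta$-torsion, and vanishes by Step 3.

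So $\widetilde Y_0\cong\widetilde X_0$, and $\phi$ induces isomorphisms of completed local rings along $\widetilde Y_0$. Hence $\phi$ is étale along $\widetilde Y_0$. The $A$-point of $\widetilde X$ given by $(*)$ therefore lifts uniquely to $\widetilde Y$.

This proves existence. It also proves uniqueness, since by Lemma 4.4 every canonical subgroup corresponds to the given flag at the closed point. ∎

## 5. Degree computations

Over $\mathcal O_K$, the partial degrees $\deg_iH=v(\operatorname{Fitt}\omega_{H,i})$ are additive, and $\deg_iH+\deg_iH^D$ is the $\mathcal O$-height of $H$. The total degree does not decrease along a morphism that is generically an isomorphism [Far1, Bij1].

Let $C\subset G[p]$ have height $d$, with $a_i=v(\mathfrak d_i(C))<1$. By (4.1),
$$\deg_iC=\min(d,d_i)-a_i.\tag{5.1}$$
Let $H$ be a finite flat subquotient of $C$, and $H'$ one of $G[p]/C$, of heights $t$ and $t'$. Then
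$$\deg_iH\ge t-a_i\ \text{ if }d_i\ge d,\qquad\deg_iH'\le a_i\ \text{ if }d_i\le d.\tag{5.2}$$
At the other indices we use $\deg_iH\ge0$ and $\deg_iH'\le t'$.

These estimates apply at every point of characteristic $0$ of a base. Indeed, the point specializes to a point of $S_0$, and the data over the resulting local domain descend to a noetherian local subring. That subring is dominated by a discrete valuation ring.

**Lemma 5.1.** *Let $G$ and $G'$ be $\mathrm{BT}_1$'s of the same signature over a base. Let $C\subset G$ and $C'\subset G'$ be subgroups whose heights $d<d'$ are values of the signature. Suppose that $p\in\mathfrak a\prod_i\mathfrak d_i(C)$ and $p\in\mathfrak a\prod_i\mathfrak d_i(C')$. Over the open set where all these $\mathfrak d_i$ are unit ideals, every $\mathcal O$-linear morphism $C\to G'/C'$ is zero.*

*Proof.* The fibres of the group scheme of such morphisms have Lie algebra $\bigoplus_i\operatorname{Lie}(C^D)_i\otimes\operatorname{Lie}(G'/C')_i$. This is zero by (4.1). The group scheme is therefore unramified, and it suffices to treat geometric points.

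In characteristic $p$, let $M$ be the Dieudonné module of the image. By (4.1), $F:M_i\to M_{i+1}$ is surjective if $d_i\le d'$, and $V:M_{i+1}\to M_i$ is injective if $d_i\ge d$. So $\dim M_{i+1}\le\dim M_i$ for all $i$, and all these dimensions are equal. When $d_i=d$, both maps are then bijective. Since $VF=0$, we get $M=0$.

In characteristic $0$ we pass to $\mathcal O_K$, where $\sum a_i<1$ and $\sum a_i'<1$. Let $H$ and $H'$ be the flat coimage and the flat image of a non-zero morphism, of common height $t\ge1$. By (5.2),
$$0\ge\deg H-\deg H'\ge t\cdot\#\{i:d\le d_i\le d'\}-\sum a_i-\sum a_i'>0,$$
a contradiction. ∎

**Lemma 5.2.** *Let $C\subset G[p]$ have height $d$ and quotient $G'$, and let $C'\subset G'[p]$ have height $d$. Suppose that $p\in\mathfrak a\,\mathfrak d_k(C)\mathfrak d_k(C')$ for some critical $k$. Then the map $C'\to C$ induced by $p$ is an isomorphism wherever all $\mathfrak d_i(C)$ and $\mathfrak d_i(C')$ are unit ideals.*

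*Proof.* We show that the kernel $H=C'\cap(G[p]/C)$ vanishes at geometric points. Note that $H$ is also the kernel of $G[p]/C\to G'[p]/C'$.

In characteristic $p$, these two descriptions present $M=\mathbb D(H)$ as a cokernel in two ways. They show that $V:M_{i+1}\to M_i$ is bijective if $d_i\ge d$, and that $F:M_i\to M_{i+1}$ is bijective if $d_i\le d$. So $M=0$ as before.

In characteristic $0$, let $t$ be the height of the schematic closure of the generic fibre of $H$ over $\mathcal O_K$. Then (5.2) gives $t\le a_k+a_k'<1$. ∎

## 6. Higher canonical filtration

### 6.1. Induction and main theorem

Fix a critical index $\tau$, and write $k^-=k-e(k)$. Let $C\subset G[p]$ have height $d$ and quotient $G'$. For critical $k$, the functoriality of $s_k$ under $\alpha$, together with (4.1), gives
$$\mathfrak d_k\,J_k(G')+(p)=\mathfrak d_{k^-}^{\,p^{e(k)}}J_k(G)+(p).\tag{6.1}$$
This refines the computation in [Her2, Proposition 8.1].

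**Proposition 6.1.** *Let $G$ be a $\mathrm{BT}_n$ over a base $S$, satisfying $(H_{\tau,n})$. Let $S'$ be the blow-up of $S$ along $\prod J_i(G)$.*

1. *Over $S'$ there is a canonical subgroup $C$. It satisfies $J_i(G)=\Delta_i$, $\mathrm{Hdg}_\tau(G)=\Theta_\tau$ and $p\in\mathfrak a\prod\mathfrak d_i$.*
2. *The subgroup $C$ defines a closed immersion of $S'$ into the $S$-scheme of subgroups of $G[p]$.*
3. *If $n\ge2$, the quotient $G'$ satisfies $(H_{\tau+j_1,n-1})$. For every critical $k$,*
$$\mathfrak d_kJ_k(G')=\mathfrak d_{k^-}^{\,p^{e(k)}}\Delta_k\qquad\text{and}\qquad p\in\mathfrak a\,\mathfrak d_kJ_k(G').\tag{6.2}$$

*Proof.* (1) The hypothesis implies $(H_{\tau,1})$, and so $p\in\mathfrak aJ_i$ by (3.1). Lemma 3.3 gives local flags on $S'$ with $J_i=\Delta_i$. By (3.1) and Nakayama's lemma, $\mathrm{Hdg}_\tau=\Theta_\tau$. In particular $p\in\mathfrak a\prod\mathfrak d_i$.

If $e<f$, the indices $i,\dots,i-e$ are distinct, so $\mathfrak y_{i,e}\subset\mathfrak a\mathcal O_{S'}$. If $e=f$, then $\tau$ is simple and $i=\tau$. In that case the same inclusion follows from
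$$p^q\in\mathfrak a\Theta_\tau^{q+1}\subset\mathfrak a\Theta_\tau\mathfrak d_\tau^q.$$
Thus the flags are small, with $\mathfrak b\subset\mathfrak a\mathcal O_{S'}$, and Theorem 4.2 applies.

(2) Both schemes are proper over $S$, so it suffices to check that the map is a monomorphism on the geometric fibres over $S_0$. Locally, $S'$ embeds in a product of projective spaces through the ratios $(p:s_i)$. On such a fibre we have $pJ_i^{-1}=0$ and $\mathfrak b=0$. By Lemma 3.3 the embedding is given there by the Plücker lines $[P_i]$. These are determined by $C$, which corresponds to $P$.

(3) Put $j=j_1$. We first check that $p\in\mathfrak a\,\mathfrak d_{k^-}^{\,p^{e(k)}}\Delta_k$. If $\tau$ is simple, this follows from $p\in\mathfrak a\Theta_\tau^{q+1}$.

Otherwise $p\in\mathfrak a\Theta_\tau^{p^j}$, and the indices $k-r$ with $0\le r\le e(k)$ are distinct. No index strictly between $k^-$ and $k$ is critical. So $\mathfrak d_{k-r}$ occurs in $\Theta_\tau$ with exponent at least $p^r$, except when $k-r=k^-=\tau$. In that case $r=j$. This proves the check, and (6.2) follows from (6.1) by Nakayama's lemma.

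For critical $l$, multiplying the equalities (6.2) gives
$$\prod_{\substack{l-f<k\le l\\ k\text{ critical}}}J_k(G')^{p^{l-k}}=\mathfrak d_l^{\,q-1}\Theta_l.\tag{6.3}$$
For $l=\tau+j$ we deduce
$$\mathrm{Hdg}_l(G')\supset\Delta_l^{q-1}\Theta_l=\Theta_\tau^{p^j}.\tag{6.4}$$
The exponent $N_n$ for $\tau$ is $p^j$ times the exponent $N_{n-1}$ for $l$. Hence $G'$ satisfies $(H_{l,n-1})$. When $\tau$ is simple and $n=2$, both of the required inclusions follow from $p\in\mathfrak a\Theta_\tau^{q+1}$. ∎

*Proof of Theorem 1.2.* Apply Proposition 6.1 successively at the indices $\tau+j_r$. This constructs the chain $C_r=C_{\tau,r}$. By uniqueness it depends only on $d=d_\tau$.

Put $A_r=C_{r+1}/C_r$ and $B_r=G_r[p]/A_r$. Then $C_n$ is an iterated extension of the $A_r$. The subgroups $p^{-(n-r)}C_r$ show that $G/C_n$ is an iterated extension of the $B_r$.

(1) By (3.1) and (6.4), every $J_i(G_r)$ contains a power of $\mathrm{Hdg}_\tau(G)$. So the blow-ups are trivial over $U_\tau$. By (6.2) and Lemma 5.2, the maps $p:A_r\to A_{r-1}$ are isomorphisms over $U_\tau$. The remaining assertions follow.

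(2) By Proposition 6.1(2) and induction, the chain defines a proper monomorphism, hence a closed immersion, from $\widetilde S$ to a product of schemes of subgroups of $G$. An extension of the chain over $S'$ gives a morphism from $S'$ to this product. It factors through $\widetilde S$ on a schematically dense open set, and therefore everywhere. The converse is clear.

(3) By (4.1), $\mathfrak d_i(C^\perp)=\mathfrak d_i(C)$. So $C^\perp\subset G^D[p]$ is canonical whenever $C$ is. The quotient of $G^D$ by $C^\perp$ is dual to the quotient of $G$ by $C$, and duality follows by induction.

For the inclusion we may assume $d_\tau<d_{\tau'}$, and work over the fibre product of the two blow-ups. By Lemma 5.1, there is no non-zero morphism over $U_\tau\cap U_{\tau'}$ from an $A_r$ for $\tau$ to a $B_s$ for $\tau'$. Hence $C_{\tau,n}\to G/C_{\tau',n}$ is zero there.

(4) Non-zero ideals of finite type in $\mathcal O_K$ are invertible, so $\widetilde S=S$. Let $\theta_r$ be the valuation of $\Theta_\tau$ for the subgroup $A_r\subset G_r[p]$. Then $\theta_0=\mathrm{Ha}_\tau(G)$, and $\theta_{r+1}\le q\theta_r$ by (6.3). Summing (5.1) gives (1.1), with equality for $n=1$.

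Now suppose $\mathrm{Ha}_\tau(G)<1/(2q^{n-1})$, so that all $\theta_r<1/2$. Consider the degree $\sum\lambda_i\deg_i$, where either $\lambda_{\tau-r}=p^r$ for $0\le r<f$, or all $\lambda_i=1$. Define slopes by dividing by the $\mathcal O$-height, and put $\lambda=\frac12+\sum_{d_i>d}\lambda_i$.

Since $\lambda_\tau=1$, the inequalities (5.2) show that every non-zero flat quotient of $A_r$ has slope $>\lambda$. They also show that every non-zero subgroup of $B_r$ has slope $<\lambda$. Both properties pass to extensions. So all Harder–Narasimhan slopes of $C_n$ exceed those of $G/C_n$, and $C_n$ is a step of the filtration. ∎

### 6.2. Optimality

**Proposition 6.2.** *Suppose $0<d<h$.*

1. *Over some $\mathcal O_K$ there is a $p$-divisible $\mathcal O$-module of the given signature, with $\mathrm{Ha}_\tau=1/N_n$, that has no chain of $n$ successive canonical subgroups of height $d$.*
2. *If all $d_i$ lie in $\{0,d,h\}$ and $\mathrm{Hdg}_\tau$ is invertible, then $\widetilde S=S$ in Theorem 1.2.*
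3. *If some $d_i$ lies outside $\{0,d,h\}$, then for every $N\ge2$ there is a $\mathrm{BT}_1$ over a complete regular local ring $(R,\mathfrak m)$ of mixed characteristic such that $p\in\mathfrak m\,{}^\mu\mathrm{Hdg}^N$ and the canonical subgroup over $R[1/p]$ does not extend to $R$.*

*Proof.* (1) First let $h=2$ and $d=1$. The flag is then unique, and the $\epsilon_i$ at non-critical indices are units. By the proof of Proposition 3.4, $\epsilon_\tau$ cuts out a smooth divisor on the special fibre of a chart. Choose a point where only $\epsilon_\tau$ vanishes. Lift it to a $p$-divisible module $E$ over some $\mathcal O_K$ with $v(\mathfrak d_\tau)=1/N_n$.

By (6.2), for $r\le n-2$ the only non-unit ideal of the flag of $E_r$ has index $\tau+j_r$ and valuation $p^{j_r}/N_n$. By (6.1), or by construction if $n=1$, the ideal of index $\tau+j_{n-1}$ for $E_{n-1}$ has valuation at least $q/(q+1)$ if $\tau$ is simple, and valuation $1$ otherwise. So the flag of $E_{n-1}$ is not small.

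In general, choose such an $E$ of signature $0$, $1$ or $2$ at $i$ according as $d_i<d$, $d_i=d$ or $d_i>d$. Take $G=G^+\times E\times G^-$. Here $G^+$ and $G^-$ have heights $d-1$ and $h-d-1$, and signatures $\min(d_i,d-1)$ and $\max(0,d_i-d-1)$.

A subgroup $C$ of $E$ has the same ideals $\mathfrak d_i$ as $G^+[p]\times C$. Likewise, the flag of $E$ gives a flag of $G$ with the same ideals, whose successors are obtained by adding the Dieudonné module of $G^-$. So $G_{n-1}$ has a flag that is not small. By Lemma 4.4 it has no canonical subgroup.

(2) If $d_i\in\{0,h\}$, then $\mathrm{pr}_i$ is an isomorphism. So the $J_i$ at non-critical indices are unit ideals. The others are locally principal by Nakayama's lemma and contain $\mathrm{Hdg}_\tau$, so they are invertible. By (6.4), the same argument applies to each $G_r$.

(3) Choose $i$ with $d_i\notin\{0,d,h\}$ such that $d_j\in\{0,h\}$ for $i-e(i)<j<i$. The preceding steps are then forced, so $L=P_{i-1}^+$ is defined on $\bar X$ for every chart $X$, and $J_i=\mathfrak d(L)$.

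Over a field, the Hodge filtration at $i$ can be chosen independently of $L$. So there is a point $x$ of a chart where $\omega_i$ is not transversal to $L$. As in the proof of Proposition 3.4, the zero locus of $J_i$ in $\bar X$ is near $x$ a smooth pullback of the non-transversal locus in a Grassmannian. It has codimension $|d_i-d|+1\ge2$.

Let $\eta$ lift the $\mu$-ordinary Hasse invariant, and put $R=\widehat{\mathcal O}_{X,x}[[y]]/(p-y\eta^N)$. Since $R/y=\widehat{\mathcal O}_{\bar X,x}$, the ring $R$ is regular and $J_iR$ is not principal. Now apply Theorem 1.2(2). ∎

## 7. Deformations of Frobenius

### 7.1. Discrete valuation rings

We now divide successively by canonical subgroups of different heights.

The basic example is $\Lambda=\prod_{l=1}^h\Lambda_l$ over $W(\kappa)$, with $\kappa$ algebraically closed. Here $\Lambda_l$ is the $p$-divisible module of height one whose signature is $1$ exactly at the indices with $d_i\ge l$. By (4.1), the canonical subgroup of height $d$ is $\prod_{l\le d}\Lambda_l[p]$, and the quotient is again $\Lambda$.

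A canonical chain whose heights are the $d_i$, in any order, therefore has kernel $\prod_l\Lambda_l[p^{\rho(l)}]$. Over $\kappa$ this is $\ker F^f$. Repeating the chain $\ell$ times gives the subgroup (1.2). Every $\mu$-ordinary module over $\kappa$ is isomorphic to $\Lambda_\kappa$ [Moo, Theorem 1.3.7].

The next proof compares mixed and equal characteristic, in the spirit of [Hat2].

**Proposition 7.1.** *Let $\mathcal O_K$ be a complete discrete valuation ring of mixed characteristic with algebraically closed residue field $\kappa$. Let $G$ be a $p$-divisible $\mathcal O$-module over it with $w={}^\mu\mathrm{Ha}(G)<1/2$. For every enumeration $\tau_0,\dots,\tau_{f-1}$ of $\mathcal I$, there is a chain $G=G_0\to\dots\to G_f$ whose $t$-th kernel is canonical of height $d_{\tau_t}$. The valuations $a_i^{(t)}$ of its ideals satisfy*
$$\sum_ta_i^{(t)}=\mathrm{Ha}_i(G),$$
*and the kernel of $G\to G_f$ is congruent to $\ker F^f$ modulo $p^{1-w}$.*

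*Proof.* Write $\mathcal O_K/p$ as a quotient of $\kappa[[u]]$, and normalize the valuation of $\kappa[[u]]$ accordingly. Lift $G\bmod p$ to $G^\flat$ over $\kappa[[u]]$. Its generic fibre is $\mu$-ordinary.

Since $p=0$ in $\kappa[[u]]$, Proposition 6.1 gives a canonical chain $(G_t^\flat)$ with the prescribed heights. Its kernel is $\ker F^f$, as one sees on the geometric generic fibre. Let $a_i^{(t)}$ be the valuations of its ideals. Then
$$\mathrm{Ha}_i(G^\flat_{t+1})=\mathrm{Ha}_i(G_t^\flat)+(q-1)a_i^{(t)}.$$
For $d_i\ge d_{\tau_t}$, this follows from (4.1) and the functoriality of the Hasse invariant under $\alpha$. The other case follows by duality, since $\mathrm{Ha}_i(G^D)=\mathrm{Ha}_i(G)$ [Her1]. As $\mathrm{Ha}_i(G_f^\flat)=q\,\mathrm{Ha}_i(G)$, we obtain $\sum_ta_i^{(t)}=\mathrm{Ha}_i(G)$.

Put $a^{(t)}=\max_ia_i^{(t)}$ and $\theta_t=1-\sum_{s<t}a^{(s)}$. Since $\sum_ta^{(t)}\le w<1/2$, we have
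$$\theta_t>2a^{(t)},\qquad p\,\theta_{t+1}\ge\theta_t,\qquad\theta_f\ge1-w.$$
Suppose that the chain of $G$ has been constructed up to $G_t$, and that it agrees with the chain of $G^\flat$ modulo $p^{\theta_t}$. The next kernel $C^\flat$ corresponds to a flag $P^\flat$ of $G_t^\flat$.

Starting from the critical indices, Lemma 3.2 constructs a flag $P$ of $G_t$ with
$$P_{i-1}^+\equiv(P_{i-1}^\flat)^+\pmod{p^{\theta_t}},\qquad P_i\equiv P_i^\flat\pmod{p^{\theta_{t+1}}}.$$
The induction on $i$ continues because $p\theta_{t+1}\ge\theta_t$. The ideals of $P$ have valuations $a_i^{(t)}$. By (4.2), $P$ is small and $v(\mathfrak b)\ge\theta_{t+1}$.

Theorem 4.2 now gives a canonical subgroup $C\subset G_t[p]$. Modulo $p^{\theta_{t+1}}$, the subgroups $C$ and $C^\flat$ correspond to the same flag. They are therefore equal by Lemma 4.5(1), which completes the induction. ∎

### 7.2. Proof of Theorem 1.3

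Put $N=2q^{\ell-1}$. Let $X$ be a chart of level $n$ on which $\mathcal H=(p,\eta)$. Let $S_X$ be the henselization along $y=0$ of
$$\operatorname{Spec}\,\mathcal O(X)[y]/(p-y\eta^N).$$
The divisor $y=0$ is $\bar X$. The scheme $S_X$ is regular, excellent and flat over $\mathbb Z_p$. We first prove the theorem over $S_X$, one connected component at a time.

A *test point* is a point with values in a ring $\mathcal O_K$ as in Proposition 7.1, whose closed point lies over $y=0$. At a test point we extend $G$ to a $p$-divisible module. On a normal scheme proper and birational over $S_X$, test points detect whether a fractional ideal is integral, and whether it vanishes over $y=0$.

Fix $k\in\mathcal I$, and consider the sequence of heights $d_k,d_{k+1},\dots,d_{k+n-1}$. At a test point we can apply Proposition 7.1 $\ell$ times. Indeed, after each application but the last, the congruence shows that the $\mathrm{Ha}_i$ have been multiplied by $q$. So the canonical chain with these heights exists at the test point. Its kernel reduces to $\ker F^n$ over $\kappa$, and
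$$a_i^{(t)}\le q^{\ell-1}\mathrm{Ha}_i(G)<1/2.\tag{7.1}$$

*Step 1: the chain exists over a normal modification of $S_X$.* Suppose that $G_t$ has been constructed over such a modification. We build a flag, starting from the critical indices.

Given $L=P_{i-1}^+$, blow up $\mathfrak d(L)$ and normalize. At a test point, this ideal has valuation $a_i^{(t)}$, by the induction in Lemma 4.3. By (7.1), $p\,\mathfrak d(L)^{-2}$ is integral and vanishes over $y=0$. Lemma 3.2 then gives $P_i$ locally, uniquely modulo $p\,\mathfrak d(L)^{-1}$. The $p$-th power of this ideal lies in $(p)$, so $P_i^+$ is globally defined and we can continue.

The resulting local flags are small by (4.2). Theorem 4.2 gives the next subgroup.

*Step 2: the kernel descends to $S_X$.* The kernel of the chain defines a morphism from the modification to the projective $S_X$-scheme of subgroups of $G$. Its image is proper and birational over $S_X$. Each closed fibre of the image is the single point $\ker F^n$, as the test points show. So the image is finite over the normal scheme $S_X$, and hence isomorphic to it. This defines $\mathcal K$ over $S_X$.

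Each component of $S_X$ contains a $\mu$-ordinary point with $y=0$. It therefore has a test point at which $G=\Lambda[p^n]$. Two subgroups that agree at one point of the connected generic fibre agree everywhere. So $\mathcal K$ does not depend on $k$.

*Step 3: the congruence.* Put $\mathfrak c=\sum_ip\,\mathrm{Hdg}_i^{-q^{\ell-1}}$. Fix a test point, and write $\mathcal O_K/\mathfrak c=\kappa[u]/(u^\nu)$. Let $\Sigma$ be the $p$-adically completed divided power envelope of $W(\kappa)[u]\to\kappa[u]/(u^\nu)$, with the Frobenius $\varphi(u)=u^p$. It is a local ring without $p$-torsion.

Let $M^{(t)}$ be the value on $\Sigma$ of the crystal of $G_t$. The isogenies embed these modules in $M=M^{(0)}$. Let $\mathrm{Fil}\,M^{(t)}$ be the preimage of the Hodge filtration; recall that $F(\mathrm{Fil}\,M^{(t)})\subset pM^{(t)}$.

By (4.2) and (7.1), each subgroup in the chain corresponds to a flag modulo $\mathfrak c$. The index $k+t$ is critical for the $t$-th subgroup. So (4.3) gives $pM^{(t)}_{k+t}\subset\mathrm{Fil}\,M^{(t+1)}_{k+t}$, and hence
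$$F(M^{(t)}_{k+t})\subset M^{(t+1)}_{k+t+1}.$$
It follows that $F^n(M_k)\subset M_k^{(n)}$. By Step 2, $M^{(n)}$ does not depend on $k$. Thus $F^n$ induces a morphism of Dieudonné crystals $(\varphi^n)^*M\to M^{(n)}$. It is an isomorphism over $W(\kappa)$, and so an isomorphism by Nakayama's lemma.

The Dieudonné functor is fully faithful on $p$-divisible groups over excellent local complete intersections of characteristic $p$ [dJM, Theorem 4.6]. Therefore $\mathcal K=\ker F^n$ over $\mathcal O_K/\mathfrak c$.

By the valuative criterion, the ideal of the closed subscheme of $\bar S_X$ where $\mathcal K=\ker F^n$ lies in the integral closure of $\mathfrak c$. In particular it lies in $p\,\mathcal H^{-q^{\ell-1}}$, which is an invertible ideal on a normal scheme and contains $\mathfrak c$. After pullback to any valuation ring, it lies in $\mathfrak c$ itself.

*Step 4: arbitrary bases.* Let $A$ be the strict henselization of $R$ at a point where $\mathfrak a$ vanishes. Then $G_A$ comes from a chart $X$ as above. By Nakayama's lemma $\mathcal HA=(\eta)$, so $p=y\eta^N$ for a unique $y$ in the maximal ideal. This gives a morphism $\operatorname{Spec}A\to S_X$, along which we pull back $\mathcal K$.

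The result does not depend on the choices. Two charts are dominated by their fibre product over $\mathcal B_n$. A morphism of charts $X'\to X$ induces $S_{X'}\to S_X$, and this respects $\mathcal K$ because it does so at test points. The germs obtained therefore glue over $\operatorname{Spec}R/\mathfrak a$ and extend to $R$, as in §4.3. Functoriality is clear from the construction, and the two congruences follow from Step 3.

Finally, suppose that $p\in\mathfrak a\mathcal H^{2q^{n-1}}$. Then the morphisms to $S_X$ factor through the analogous scheme with $N=2q^{n-1}$, over which Theorem 1.2 applies for every $\tau$. On each component of that scheme, $\mathcal K$ and the subgroup (1.2) agree at a test point where $G=\Lambda[p^n]$. So they agree on the generic fibre, and hence over $R[1/p]$. ∎
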